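\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\Cob}{\mathsf{Cob}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dist}{dist}

\title{Geometric cobordism categories and figure eights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of Ayala's \emph{Geometric cobordism categories} describes the classifying space of the cobordism category of manifolds with structure in an arbitrary sheaf by means of a Thom space. We show that in this generality the statement is false in every dimension $d\geq 2$. We prove it, in every ambient dimension, for all sheaves which satisfy the h-principle on open manifolds. The argument includes a short proof of the theorem of Galatius-Madsen-Tillmann-Weiss which uses no delooping, no group completion, and no theorem of Phillips or Gromov. Instead, the scanning map is inverted in all directions at once by pulling back along an explicit immersion made of figure eights.
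\end{abstract}

\section{Introduction}

\subsection{Context}

Galatius, Madsen, Tillmann and Weiss~\cite{GMTW} computed the homotopy type of the cobordism category of manifolds with a tangential structure. Their proof rests on Phillips' submersion theorem. Later proofs follow an outline of Galatius~\cite{Ga} and have three steps. The classifying space is replaced by a space $D$ of long manifolds. A scanning map compares $D$ with an iterated loop space of the space $\Psi$ of all submanifolds of $\R^N$. Finally $\Psi$ is deformed to a Thom space.

The difficulty lies in the second step. Ayala~\cite{Ay}, Galatius and Randal-Williams~\cite{GRW}, and Hatcher~\cite{Ha} deloop one coordinate at a time. For each coordinate they introduce a monoid or a category, identify its classifying space, prove that it is grouplike in a suitable sense, and apply a form of the group completion theorem. Randal-Williams~\cite{RW} proves instead that the sheaf of submanifolds is microflexible, and then quotes Gromov's h-principle. Schommer-Pries~\cite{SP} collects and extends these simplifications. Here the second step is carried out directly, by one formula.

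Among these papers only~\cite{Ay} allows structures which are not tangential. That part of the theory needs a correction, which we also supply.

\subsection{Statements of results}

Let $1\leq d\leq N$, and let $\F$ be an equivariant sheaf on $d$-manifolds; definitions are in \S\ref{sec:sheaves} and \S\ref{sec:cob}. There is a category $\Cob^\F_{d,N}$ of cobordisms in $\R^N$ with $\F$-structure. There is also a tangential sheaf $\tau\F$, with a comparison morphism $\F\to\tau\F$. Let $p_\F$ be the bundle over the Grassmannian $Gr_{d,N}$ associated to the $O(d)$-space $\F(\R^d)$. The main theorem of~\cite{Ay} asserts, for every $\F$, two weak equivalences
\begin{equation}\label{eq:claim}
B\Cob^\F_{d,N}\ \xrightarrow{\ \simeq\ }\ B\Cob^{\tau\F}_{d,N}\ \simeq\ \Omega^{N-1}Th(p_\F^*\gamma^\perp_{d,N}).
\end{equation}
These Thom spaces form a spectrum $MT\F(d)$, and for $N=\infty$ the last term is to be read as $\Omega^{\infty-1}MT\F(d)$.

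The assertion cannot be proved as it stands. Take $d=2$, $N=\infty$, and the sheaf of locally constant maps to $S^1$. Every object is a union of labeled circles and bounds a union of labeled disks, so the left-hand space is connected. The right-hand space is $\Omega^{\infty-1}(MTO(2)\wedge S^1_+)$, whose components form the bordism group $\mathfrak{N}_1(S^1)=\mathbb{Z}/2$. The same happens in all higher dimensions.

\begin{theorem}\label{thm:false}
Let $d\geq 2$, and let $\LC$ be the sheaf of locally constant maps to $S^{d-1}$. For $d<N\leq\infty$ the map $B\Cob^\LC_{d,N}\to B\Cob^{\tau\LC}_{d,N}$ is not surjective on $\pi_0$. The spaces $B\Cob^\LC_{d,\infty}$ and $\Omega^{\infty-1}MT\LC(d)$ are not weakly equivalent.
\end{theorem}

Some hypothesis is therefore needed. By an \emph{open manifold} we mean the interior of a compact manifold which has no closed component.

\begin{defi}
The sheaf $\F$ \emph{satisfies the h-principle on open manifolds} if $\F(V)\to\tau\F(V)$ is a weak equivalence for every open $d$-manifold $V$.
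\end{defi}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\F$ be an equivariant sheaf, and let $d\leq N\leq\infty$.
\begin{enumerate}
\item[(a)] The second equivalence in~\eqref{eq:claim} always holds.
\item[(b)] If $\F$ satisfies the h-principle on open manifolds, then the first holds as well. In that case
\[
B\Cob^\F_{d,N}\simeq\Omega^{N-1}Th(p_\F^*\gamma^\perp_{d,N})
\qquad\text{and}\qquad
B\Cob^\F_{d,\infty}\simeq\Omega^{\infty-1}MT\F(d).
\]
\end{enumerate}
\end{theorem}

\subsection{Some examples}

Tangential structures are treated directly in Theorem~\ref{thm:tangential}, which contains the main theorem of~\cite{GMTW} and its version for finite $N$. The hypothesis in (b) asks nothing of $\F$ on closed manifolds, and nothing relative to a boundary. It holds for every sheaf when $d=1$ (Remark~\ref{rem:one}), so the unrestricted statement of~\cite{Ay} is true in that dimension. A theorem of Gromov~\cite[2.2.2]{Gr} says that it holds for every microflexible equivariant sheaf. This covers all open $Diff$-invariant differential relations, such as immersions, submersions, contact forms, and metrics with an open curvature condition. Gromov's theorem serves only to supply these examples.

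We do not claim that the hypothesis is necessary. For sheaves such as symplectic forms or holomorphic curves, our result reduces~\eqref{eq:claim} to an h-principle on open manifolds, which we do not examine. Grady and Pavlov~\cite{GP} treat general geometric structures on \emph{fully extended} bordism categories. Theorem~\ref{thm:false} does not concern those categories.

\subsection{Strategy and organization}

A point of $\Omega^{N-1}\Psi$ is a family of manifolds $W_r$ indexed by $r\in\R^{N-1}$. To invert scanning one would like to assemble them into the single set $\{(s,y)\mid (s,y)\in W_y\}$. This set need not be a manifold, because $W_y$ moves with $y$. We use $\{(s,y)\mid j(s,y)\in W_y\}$, where the immersion $j$ runs so quickly around figure eights that the motion of $W_y$ is negligible by comparison.

Rapid oscillation in a spare direction is an old idea. It underlies Gromov's flexibility theorem~\cite{Gr} and holonomic approximation~\cite{EM}, and Massot and Theilli\`ere~\cite{MT} derive the latter, for $1$-jets, from convex integration. Figure eights are the basic curves of Thurston's corrugations~\cite{Le}, and pulling back along an immersed torus recalls Kirby's trick~\cite{Ki}. The device of making manifolds open before using an h-principle appears, for total spaces of families, in~\cite{GMTW} and~\cite{Sa}; we apply it to the fibers. Propositions~\ref{prop:long} and~\ref{prop:thom} are the standard first and third steps from~\cite{GMTW,Ga,Ay,GRW,Ha}, and we include their proofs for completeness. As far as we know, the proof of Proposition~\ref{prop:scan} is new, as are Proposition~\ref{prop:open} and Theorem~\ref{thm:false}.

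The definitions occupy \S\ref{sec:sheaves} and \S\ref{sec:cob}. The Main Theorem is proved in \S\ref{sec:proof}, and Theorem~\ref{thm:false} in \S\ref{sec:false}.

\subsection{Conventions}

Put $n=N-1$ and write points of $\R^N=\R\times\R^n$ as $z=(s,y)$. Spaces of smooth maps have the weak $C^\infty$ topology. We use Sard's theorem freely. We also use the implicit function theorem, tubular neighborhoods and Ehresmann's theorem, all with continuous parameters. Realizations of simplicial spaces are thick, so they preserve levelwise weak equivalences. No result of~\cite{Ay} is used.

\section{Sheaves}\label{sec:sheaves}

\subsection{Quasi-topological spaces}

Spaces of germs are best described by their families. A \emph{Q-space} $A$ is a contravariant functor from locally compact, second countable Hausdorff spaces to sets, which satisfies gluing for open covers and for finite closed covers. An element of $A(X)$ is called a \emph{family over $X$}, or a map $X\to A$. Every topological space gives a Q-space. Filtered colimits are computed objectwise on compact $X$.

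By closed gluing, $\Sing A=A(\Delta^\bullet)$ is a Kan complex, and a family over a finite ordered simplicial complex is the same as a simplicial map to $\Sing A$. All homotopy notions, including realizations, refer to $\Sing A$. The functor $\Sing$ commutes with filtered colimits.

\begin{remark}
The axiom for closed covers is Gromov's and is omitted in~\cite{Ay}. We do not require a family to be determined by its points, since families of germs need not be. Our setting includes all sheaves of topological spaces, which are the sheaves of the introduction and the examples of~\cite{Ay}.
\end{remark}

A \emph{lifting problem} for a map $A\to A'$ is a family in $A'$ over a disk $X$, together with a lift to $A$ over $\partial X$. A \emph{solution} extends the lift over $X$. The map is a weak equivalence if and only if every lifting problem can be deformed, through lifting problems, to one with a solution. It suffices to find such a deformation after mapping the problem into a weakly equivalent arrow.

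A set of points of $A$ is \emph{open} if its preimage under every family is open. It is then a Q-space, consisting of the families which take values in it. The next lemma is a form of a result of Segal~\cite{Se}.

\begin{lem}\label{lem:cover}
Let $\{U_a\}$ be an open cover of $A$ indexed by a totally ordered set. Put $U_p=\coprod_{a_0\leq\dots\leq a_p}U_{a_0}\cap\dots\cap U_{a_p}$. Then $\|U_\bullet\|\to A$ is a weak equivalence.
\end{lem}

\begin{proof}
Let $\Sigma=\bigcup_a\Sing U_a$. The fiber of $U_\bullet(\Delta^q)\to\Sigma_q$ over a simplex is the nerve of a nonempty totally ordered set, so it is contractible. Hence $\|U_\bullet\|\simeq|\Sigma|$. A relative homotopy class of $(\Sing A,\Sigma)$ is represented by a family over a triangulated disk $X$ whose boundary simplices lie in $\Sigma$. All simplices of a fine subdivision lie in $\Sigma$. Triangulate $X\times[0,1]$ so as to join the two triangulations, with each simplex projecting into a simplex of $X$. Pulling back the family shows that the class is trivial.
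\end{proof}

\subsection{Equivariant sheaves}

An \emph{equivariant sheaf} $\F$ assigns a Q-space $\F(V)$ to each $d$-manifold $V$. It has functorial pullback maps $Emb(V,V')\times\F(V')\to\F(V)$, and $V\mapsto\F(V)(X)$ is a sheaf of sets for each $X$.

We will often use the following remark, which we call \emph{shrinking}. Let $O$ be an open ball in a Euclidean space $\R^k$. Choose a radial diffeomorphism $\psi:\R^k\to O$ which is the identity near a given compact subset of $O$. The embeddings $(1-t)\,\mathrm{id}+t\psi$ carry $O$ into $O$. So $\psi^*$ is homotopy inverse to restriction from $\R^k$ to $O$, for any objects which can be pulled back along these embeddings. In particular, the \emph{stalk}
\[
F=\colim_{\epsilon\to0}\F(\{v\in\R^d: |v|<\epsilon\})
\]
receives a $GL_d$-equivariant weak equivalence from $\F(\R^d)$.

\subsection{Tangential sheaves}\label{subsec:tangential}

Any Q-space $F$ with an action of $GL_d$ defines a \emph{tangential} sheaf, also written $F$. Its value on $V$ is the Q-space of equivariant maps from the frame bundle of $V$ to $F$. Such structures can be pulled back along any continuous map of tangent bundles which is a linear isomorphism on fibers. This is the only special property of them that we need.

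For an equivariant sheaf $\F$, a $\tau\F$-structure on $V$ is a family, parametrized by $v\in V$, of germs at $v$ of $\F$-structures on $V$. A family of $\tau\F$-structures over $X$ is likewise parametrized by $X\times V$. This defines an equivariant sheaf, and taking germs defines the morphism $\F\to\tau\F$.

Given a metric on $V$, the exponential map identifies $\tau\F(V)$ with $F(V)$, where $F$ is the stalk of $\F$. This is the description of $\tau\F$ in~\cite{Ay}. The identification works in families and commutes with restriction to open subsets. For submanifolds of $\R^N$ we use the induced metric.

\begin{remark}\label{rem:one}
Let $d=1$. In $\F(\R)\to\tau\F(\R)=Map(\R,F)\to F$, the second map, evaluation at $0$, and the composite are weak equivalences. So the first map is one too. An open $1$-manifold is a finite disjoint union of lines. Hence every $\F$ satisfies the h-principle on open $1$-manifolds.
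\end{remark}

\section{The geometric cobordism category}\label{sec:cob}

\subsection{Spaces of manifolds}

For $U\subset\R^N$ open, let $\Psi^\F(U)$ be the following Q-space, based at $\emptyset$. A family over $X$ consists of a closed subset $E\subset X\times U$ and an $\F$-structure on its fibers $W_x$. Near each of its points, $E$ must be the graph of a continuous family, over an open set $X'\subset X$, of smooth maps from an open subset $V$ of a $d$-plane to the orthogonal complement. The structure is a compatible choice of elements of $\F(V)(X')$ for these charts. Such families pull back along families of local diffeomorphisms of the ambient space.

For an open interval $J$, let $D^\F(J)\subset\Psi^\F(J\times\R^n)$ consist of the families for which $E\to X\times J$ is proper. Write $\Psi^\F=\Psi^\F(\R^N)$ and $D^\F=D^\F(\R)$. The points of $D^\F$ are the \emph{long manifolds}.

\subsection{Definition of the category}

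Let $a=(a_0\leq\dots\leq a_p)$ be points of $J$. Let $D_a^\perp(J)\subset D^\F(J)$ consist of the families which are cylindrical near each $a_i$. This means that, locally in $X$, there is an $\epsilon>0$ such that the part of $W_x$ over $(a_i-\epsilon,a_i+\epsilon)$ is the product of that interval with a submanifold of $\R^n$. No condition is put on the structure. The category $\Cob^\F_{d,N}$ has the nerve
\begin{equation}\label{eq:nerve}
N_p\Cob^\F_{d,N}=\coprod_{a_0\leq\dots\leq a_p}\ \colim_{J\supset[a_0,a_p]}D^\perp_a(J),
\end{equation}
whose face maps forget an $a_i$ and restrict.

Thus an object is a real number, a closed $(d-1)$-manifold in $\R^n$, and the germ of a structure on its cylinder. A nonidentity morphism is a collared cobordism with a structure. By Ehresmann's theorem, families of objects and morphisms are bundles of such. This is the category of~\cite[\S3]{Ay}. For $N=\infty$ take the colimit over $N$. By \S\ref{subsec:tangential} we have $\Cob^{\tau\F}_{d,N}\cong\Cob^F_{d,N}$, where $F$ is the stalk.

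\subsection{The Thom space}\label{subsec:thom}

Let $F$ be a $GL_d$-Q-space. Let $T^F\subset\Psi^F$ consist of the families of affine $d$-planes with translation invariant structure, where the empty manifold is also allowed. The nonempty members form the total space of the pullback of $\gamma^\perp_{d,N}$ to the bundle over $Gr_{d,N}$ with fiber $F$. The empty manifold is the point at infinity. So $T^F$ is the Thom space of this vector bundle.

The choice of model does not matter. Cover $T^F$ by the set $\{0\notin W\}$, which contracts by dilation, and by the sets of planes whose directions lie in coordinate charts of $Gr_{d,N}$. Apart from $\{0\notin W\}$, each finite intersection is the product of $F$ with a manifold independent of $F$. Lemma~\ref{lem:cover} now shows that $F\mapsto T^F$ preserves weak equivalences. It also shows that, for a topological space $F$, the usual Thom space maps to $T^F$ by a weak equivalence. In particular $T^F\simeq Th(p_\F^*\gamma^\perp_{d,N})$ when $F$ is the stalk of $\F$.

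\section{Proof of the main theorem}\label{sec:proof}

\subsection{Strategy}

Until \S\ref{subsec:end}, $N$ is finite. For a tangential sheaf $F$ we establish weak equivalences
\[
B\Cob^F_{d,N}\ \simeq\ D^F\ \xrightarrow{\ S\ }\ \Omega^n\Psi^F\ \longleftarrow\ \Omega^nT^F .
\]
The \emph{scanning map} $S$ is given by $S(W)(r)=W-(0,r)$ for $r\in\R^n$, and $S(W)(\infty)=\emptyset$. It is continuous at $\infty$ because $W$ is proper over $\R$. The first equivalence holds for every sheaf, so for part (b) it will remain to compare $D^\F$ with $D^{\tau\F}$.

\subsection{Comparing $B\Cob^\F_{d,N}$ and $D^\F$}

\begin{prop}\label{prop:long}
For every equivariant sheaf $\F$ there is a zig-zag of weak equivalences $B\Cob^\F_{d,N}\simeq D^\F$, natural in $\F$ and $N$.
\end{prop}

\begin{proof}
Let $D_a^\pitchfork\subset D^\F$ be the set of $W$ on which each $a_i$ is a regular value of $s$. It is open by properness. There are simplicial maps
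\[
N_p\Cob^\F_{d,N}\longleftarrow\coprod_a D_a^\perp(\R)\longrightarrow\coprod_a D_a^\pitchfork\longrightarrow D^\F .
\]
The left map is a levelwise weak equivalence, by shrinking and~\eqref{eq:nerve}. The right map realizes to a weak equivalence, by Sard's theorem and Lemma~\ref{lem:cover}.

For the middle map, take a compact family in $D_a^\pitchfork$. Choose disjoint closed intervals about the distinct $a_i$ which consist of regular values for the whole family. Over the interval about $a_i$, the flow of $\nabla s/|\nabla s|^2$ parametrizes $W_x$ as $(s,m)\mapsto(s,e_s(m))$, where $m$ lies in the level $a_i$. Let $\kappa$ be a smooth self-map of the interval which equals $a_i$ near $a_i$ and is the identity near the ends. The isotopy
\[
(s,m)\longmapsto\bigl(s,\ e_{(1-t)s+t\kappa(s)}(m)\bigr)
\]
carries the structure along and ends in $D_a^\perp(\R)$. Families which were cylindrical remain so throughout. This solves every lifting problem.
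\end{proof}

\subsection{The weak homotopy type of $\Psi^F$}

\begin{prop}\label{prop:thom}
For tangential $F$, the inclusion $T^F\to\Psi^F$ is a weak equivalence.
\end{prop}

\begin{proof}
Take a compact family. By the tubular neighborhood theorem there is a $\delta>0$ such that each member $W$ with $\dist(0,W)<2\delta$ has a unique point $p$ nearest to $0$, depending continuously on the parameter. For $t\in[0,1]$ put
\[
\chi=\max\{0,\,1-\dist(0,W)/\delta\},\qquad b=t+(1-t)\chi .
\]
For $t>0$ put
\[
W^t=\frac{W-p}{t}+\frac{p}{b}.
\]
Where $\chi=0$ this is $W/t$, and $p$ is not needed. Put $W^0=T_pW+p/\chi$ if $\chi>0$, and $W^0=\emptyset$ otherwise. Note that $W^1=W$.

This is continuous at $t=0$. If $\chi>0$, then $W-p$ is near $0$ the graph of a function $q$ on $T_pW$ with $q(0)=0$ and $Dq(0)=0$, and $q(tv)/t\to0$ in $C^\infty$, locally uniformly in the parameter. If $\chi=0$, use the equality $\dist(0,W^t)=\dist(0,W)/b$, whose right side tends to infinity. The equality holds because $p$ is the point of $W$ nearest to each point of the segment $[0,p]$.

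The map $W^t\to W$, $z\mapsto p+t(z-p/b)$, matches points whose tangent planes are equal as subspaces of $\R^N$. Pull back the structure along this identification. At $t=0$ the result is translation invariant, so $W^0\in T^F$. Families in $T^F$ stay in $T^F$.
\end{proof}

\subsection{Figure eights}

\begin{lem}\label{lem:eight}
There are constants $c\in(0,1]$ and $C$, and a smooth family of immersions $j_t:\R^N\to\R^N$ for $t\in[0,1)$, such that $j_0(s,y)=(c\arctan s,\,y)$ and, everywhere,
\begin{equation}\label{eq:eight}
|j_t(s,y)-(0,y)|\leq C,\qquad \|dy\circ(Dj_t)^{-1}\|\leq C(1-t).
\end{equation}
\end{lem}

\begin{proof}
For $t\in[0,1]$ consider the plane curve
\[
\alpha_t(\theta)=\bigl(t\cos\theta,\ (1-t)\theta+t\sin2\theta\bigr).
\]
It is a line for $t=0$ and a figure eight for $t=1$. It is always immersed: where the first component of $\alpha_t'$ vanishes, the second equals $1+t$. Let $\nu_t$ be its unit normal, with $\nu_0=(1,0)$. Both $\alpha_t'$ and $\nu_t$ are periodic. So for a small $\epsilon>0$ all the maps
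\[
(s,\theta)\longmapsto\alpha_t(\theta)+\epsilon s\,\nu_t(\theta)
\]
are immersions of $[-2,2]\times\R$ into itself.

Apply this map successively in the coordinates $(s,\theta_1),\dots,(s,\theta_n)$. The composite is an immersion $\iota_t$ of $[-2,2]\times\R^n$ into itself. The functions $\iota_t(s,\theta)-(0,(1-t)\theta)$ and $(D\iota_t)^{-1}$ are $2\pi$-periodic in each $\theta_i$. By compactness they are bounded by a constant $C$, uniformly for $t$ in the \emph{closed} interval $[0,1]$. Now put
\[
j_t(s,y)=\iota_t\Bigl(\arctan s,\ \frac{y}{1-t}\Bigr),\qquad c=\epsilon^n .
\]
The first bound is immediate. The second follows from $dy\circ(Dj_t)^{-1}=(1-t)\,d\theta\circ(D\iota_t)^{-1}$.
\end{proof}

\subsection{Comparing $D^F$ and $\Omega^n\Psi^F$}

\begin{prop}\label{prop:scan}
For tangential $F$, the scanning map $S:D^F\to\Omega^n\Psi^F$ is a weak equivalence.
\end{prop}

\begin{proof}
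Take a lifting problem: a family $f_x$ in $\Omega^n\Psi^F$ over a disk $X$, with $f_x=S(W_x)$ over $\partial X$. Put
\[
W_{x,r}=f_x(r)+(0,r),
\]
and let $E\subset X\times\R^n\times\R^N$ be the total space of this family. Over $\partial X$ we have $W_{x,r}=W_x$ for all $r$. The condition $f_x(\infty)=\emptyset$ says that $E\cap\{|z-(0,r)|\leq R\}$ is compact for every $R$.

By shrinking, $\Psi^F\to\Psi^F(\R\times\{|y|<1\})$ is a based homotopy equivalence. It therefore suffices to deform $W_{x,r}$ \emph{on the slab $\{|y-r|<1\}$} until it is the restriction of a long manifold independent of $r$. Over $\partial X$ the whole deformation must be of this form.

First pull back all the $W_{x,r}$ along the linear isotopy from the identity to $j_0$. These embeddings preserve $y$ and do not increase $|s|$, so this is a deformation of lifting problems. We keep the names $W_{x,r}$ and $E$ for the original family, and continue from $j_0^{-1}W_{x,r}$.

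\medskip\noindent\emph{An equation for $E$ which is smooth in $r$.}
Let $\Gamma$ be the total space of $\gamma^\perp_{d,N}$, and $Z$ its zero section. For $(x,r,z)$ in a neighborhood of $E$, let $\pi=\pi(x,r,z)$ be the point of $W_{x,r}$ nearest to $z$, and put
\[
\phi(x,r,z)=(T_\pi W_{x,r},\ \pi-z)\in\Gamma .
\]
Then $E=\phi^{-1}(Z)$, and $\phi$ is smooth in $z$ with all $z$-derivatives continuous. Let $P=\{(x,r,z):|z-(0,r)|\leq C+1\}$, and choose a compact neighborhood $K$ of $E\cap P$ in the domain of $\phi$.

Embed $\Gamma$ in a Euclidean space, and let $\mathrm{ret}$ be a smooth retraction of a neighborhood onto it. Let $\beta$ be a smooth bump function on $\R^n$ with integral $1$. For small $\eta\geq0$ define, near $K$,
\[
\phi_\eta(x,r,z)=\mathrm{ret}\int\phi(x,r+\eta v,z)\,\beta(v)\,dv,
\qquad E_\eta=K\cap P\cap\phi_\eta^{-1}(Z).
\]
The map $\phi_\eta$ and its $z$-derivatives are continuous in all variables including $\eta$, and $\phi_0=\phi$. For $\eta>0$ it is smooth in $(r,z)$, with derivatives continuous in $x$.

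At a point of $E_\eta$, call a linear map $\Lambda:\R^N\to T_{\phi_\eta}\Gamma$ \emph{good} if it is transverse to $TZ$ and the $d$-plane $\Lambda^{-1}(TZ)$ projects isomorphically onto $T_\pi W_{x,r}$ under orthogonal projection. This is an open condition, and $\partial_z\phi$ is good along $E$. By compactness there is an $\eta_0>0$ such that, for $\eta\leq\eta_0$, the set $E_\eta$ lies in the interior of $K$ and $\partial_z\phi_\eta$ is good along it.

\medskip\noindent\emph{The deformation.}
For $\eta\in[0,\eta_0]$, $t\in[0,1)$ and $u\in[0,1]$, write $\rho=(1-u)r+uy$ and put
\begin{equation}\label{eq:deformation}
W^{\eta,t,u}_{x,r}=\bigl\{\,z=(s,y)\ :\ |y-r|<1,\ \ (x,\rho,j_t(z))\in E_\eta\,\bigr\}.
\end{equation}
By the first bound in~\eqref{eq:eight}, the point $(x,\rho,j_t(z))$ lies in the interior of $P$ whenever $|y-r|<1$. So the sets~\eqref{eq:deformation} form a closed subset of the family of slabs, given near each of its points by the equation $\phi_\eta(x,\rho,j_t(z))\in Z$. When $u=0$ or $\eta>0$, the $z$-derivative of the left side is $\Lambda\circ Dj_t$, where
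\[
\Lambda=\partial_z\phi_\eta+u\;\partial_r\phi_\eta\circ dy\circ(Dj_t)^{-1}.
\]
For $u=0$ the second term is absent, and $\Lambda$ is good. By the second bound in~\eqref{eq:eight} and the compactness of $E_{\eta_0}$, there is a $t_0<1$ such that $\Lambda$ is also good for $\eta=\eta_0$, $t=t_0$ and all $u$. Hence~\eqref{eq:deformation} is a family of $d$-manifolds along the path
\[
(\eta,t,u):\qquad(0,0,0)\ \longrightarrow\ (\eta_0,0,0)\ \longrightarrow\ (\eta_0,t_0,0)\ \longrightarrow\ (\eta_0,t_0,1).
\]
Goodness also says that $Dj_t$, followed by orthogonal projection, maps the tangent plane at $z$ isomorphically onto that of $W_{x,\rho}$ at $\pi(x,\rho,j_t(z))$. Pull back the structure along this bundle map.

\medskip\noindent\emph{Verification.}
Since $K$ is compact and $|\rho-r|<1$, the manifolds~\eqref{eq:deformation} are empty for large $r$. So we have a deformation of based maps, and it starts at $j_0^{-1}W_{x,r}$.

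For $x\in\partial X$ the map $\phi$ is independent of $r$, so $\phi_\eta=\phi$. There~\eqref{eq:deformation}, with its structure, is the restriction of $j_t^{-1}W_x$. This is independent of $r$, and it lies in $D^F$ by the first bound in~\eqref{eq:eight}.

At the end of the path $\rho=y$. So for every $x$ the final manifold, with its structure, is the restriction of
\[
\{\,z\in\R^N:(x,y,j_{t_0}(z))\in E_{\eta_0}\,\}.
\]
This is independent of $r$. It lies in $D^F$ because $y$ is uniformly bounded on it. The lifting problem is solved.
\end{proof}

\subsection{Comparing $D^\F$ and $D^{\tau\F}$}

A long manifold is determined up to deformation by its germ along a level of $s$. After bending that level, no component is contained in it.

\begin{lem}\label{lem:bend}
For each compact family of long manifolds there is an isotopy of self-embeddings of $\R^N$, starting at the identity, such that pulling back deforms the family, through long manifolds, to one whose members have no compact component.
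\end{lem}

\begin{proof}
The second fundamental forms of the members are uniformly bounded on $\{|s|\leq2\}$. So there is a $\delta>0$ with the following property. Each point of a member with $|s|\leq1$ starts a unit speed geodesic of length $\delta$ in that member, along which some one coordinate has derivative at least $1/(2N)$ in absolute value. Put
\[
h(y)=\sum_{i=1}^n\lambda^{-i}\sin(\lambda^{2i}y_i).
\]
We claim that, for large $\lambda$, the function $s-h(y)$ varies by at least $\lambda^{-N}$ on each of these geodesics.

If the coordinate is $s$, this holds because $|h|\leq n/\lambda$. If it is $y_i$, consider the subarc between two consecutive extrema of $\sin(\lambda^{2i}y_i)$. It has length $O(\lambda^{-2i})$, and the $i$th term of $h$ changes along it by $2\lambda^{-i}$. The coordinate $s$ and the earlier terms are $\lambda^{i-1}$-Lipschitz, so they change by $O(\lambda^{-i-1})$. The later terms are themselves $O(\lambda^{-i-1})$. This proves the claim.

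Fix such a $\lambda$, with $|h|\leq1/2$, and let $\epsilon=\lambda^{-N}/3$. No component of a member lies in $\{|s-h(y)|\leq\epsilon\}$. Use the linear isotopy from the identity to the embedding $(s,y)\mapsto(h(y)+\frac{\epsilon}{2}\arctan s,\ y)$, whose image lies in that region. Properness is preserved because $h$ is bounded.
\end{proof}

\begin{prop}\label{prop:open}
Let $\F\to\G$ be a morphism of equivariant sheaves which is a weak equivalence on every open manifold. Then $D^\F\to D^\G$ is a weak equivalence.
\end{prop}

\begin{proof}
Take a lifting problem over an $m$-disk $X$. It is a family $W_x$ with a $\G$-structure $\ell$, and an $\F$-structure $g$ lifting $\ell$ over $\partial X$. By Lemma~\ref{lem:bend} we may assume that no $W_x$ has a compact component. By shrinking, it suffices to solve the problem on $\{|s|<1\}$.

By Sard's theorem and properness, each point of $X$ has a neighborhood and numbers
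\[
a_k\in(m+1-k,\ m+2-k),\qquad 0\leq k\leq m,
\]
such that all $\pm a_k$ are regular values of $s$ throughout the neighborhood. Triangulate $X$ so that each simplex lies in such a neighborhood. For a $k$-simplex $\sigma$ choose one, and let $a_\sigma$ be its number $a_k$. Then $1<a_\sigma<a_{\sigma'}$ for every proper face $\sigma'$ of $\sigma$. By Ehresmann's theorem, the family $W_x\cap\{|s|<a_\sigma\}$ over $\sigma$ is isomorphic to $\sigma\times V_\sigma$ for an open manifold $V_\sigma$.

By induction on dimension, we construct on each $\sigma\times V_\sigma$ an $\F$-structure and a homotopy from its image to $\ell$. They are to agree with the restrictions of those chosen over the faces. For $\sigma\subset\partial X$ take $g$ and the constant homotopy. For any other $\sigma$, the data over the faces restrict to $\partial\sigma\times V_\sigma$, because $a_\sigma<a_{\sigma'}$. They extend over $\sigma$ because $\F(V_\sigma)\to\G(V_\sigma)$ is a weak equivalence.

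On $\{|s|<1\}$ these data glue. They give an extension of $g$ over $X$, and a homotopy relative to $\partial X$ from its image to $\ell$.
\end{proof}

\subsection{Conclusion of the proof}\label{subsec:end}

\begin{theorem}\label{thm:tangential}
For every tangential sheaf $F$ and finite $N$ there is a weak equivalence $B\Cob^F_{d,N}\simeq\Omega^{N-1}T^F$. For $N=\infty$ the classifying space is weakly equivalent to $\Omega^{\infty-1}$ of the spectrum formed by these Thom spaces.
\end{theorem}

\begin{proof}
For finite $N$, combine Propositions~\ref{prop:long}, \ref{prop:thom} and~\ref{prop:scan}. Now consider the maps
\[
\Psi^F(\R^N)\to\Omega\Psi^F(\R^{N+1}),\qquad W\mapsto(r\mapsto W\times\{-r\}).
\]
They restrict on $T^F$ to the structure maps of the Thom spectrum, with suspension coordinate $-r$. Under scanning they correspond exactly to the inclusions $W\mapsto W\times\{0\}$ of long manifolds. The zig-zag is therefore natural in $N$, and we pass to the colimit.
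\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (a), apply Theorem~\ref{thm:tangential} to the stalk of $\F$, and use \S\ref{subsec:thom}. For (b), apply Proposition~\ref{prop:open} to $\F\to\tau\F$, and use the naturality in Proposition~\ref{prop:long}. The case $N=\infty$ follows by taking the colimit.
\end{proof}

\section{Locally constant maps}\label{sec:false}

Let $d\geq2$ and $Y=S^{d-1}$. Let $\LC(V)$ be the space of locally constant maps $V\to Y$, with the compact-open topology. This is an equivariant sheaf of topological spaces. It is the sheaf of solutions of the invariant relation $Df=0$, so it is among the jet space examples of~\cite{Ay}. Its value on every ball is $Y$. Hence its stalk is $Y$ with the trivial action, and $\tau\LC(V)=Map(V,Y)$.

\begin{proof}[Proof of Theorem~\ref{thm:false}]
The components of a classifying space are the objects, modulo paths and morphisms. Write $\Cob_{d,N}$ for the category without structures, and consider
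\[
\pi_0B\Cob^\LC_{d,N}\longrightarrow\pi_0B\Cob^{\tau\LC}_{d,N}\longrightarrow\pi_0B\Cob_{d,N}.
\]
The composite has a section, which gives every manifold the constant map to a base point of $Y$. The section is surjective, because $Y$ is connected and the finitely many labels of an object can be moved to the base point. So the composite is a bijection, and the first map is injective.

An object of $\Cob^{\tau\LC}_{d,N}$ determines a map from a closed $(d-1)$-manifold to $Y$. Its degree modulo $2$ is invariant under paths and under cobordisms. This degree is zero for locally constant maps. It is one for the identity map of the unit sphere in $\R^d\subset\R^{N-1}$. So the first map is not surjective.

For $N=\infty$, the set $\pi_0B\Cob_{d,\infty}$ is the unoriented bordism group $\mathfrak{N}_{d-1}$, which is finite~\cite{Th}. Hence $B\Cob^\LC_{d,\infty}$ has strictly fewer components than $B\Cob^{\tau\LC}_{d,\infty}$. The latter space is $\Omega^{\infty-1}MT\LC(d)$ by Theorem~\ref{thm:main}(a).
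\end{proof}

\begin{remark}
The example also locates the gap in~\cite{Ay}. The lemma labeled $\delta$ in \S4 of that paper asserts that a certain map is a quasi-fibration over the component of $\emptyset$. Its fiber over an object is a homotopy colimit of spaces of morphisms from that object to $\emptyset$. Take the sheaf $\LC$, with $d=k=2$ in the notation used there. Every object consisting of two labeled points lies in the component of $\emptyset$. Such an object has a morphism to $\emptyset$ exactly when its two labels are equal, as one sees by slicing the morphism to a compact $1$-manifold. So some fibers over this component are empty and others are not, and the map is not a quasi-fibration.
\end{remark}

\end{document}
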